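\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\simeq_{\beta}}
\newcommand{\bheq}{\simeq_{\beta\eta}}
\newcommand{\bheeq}{\simeq_{\beta\eta\eps}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}

\title{Laminations and Full Abstraction for Conversion\\
in the Symmetric Interaction Combinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give fully abstract models of conversion for the symmetric interaction combinators, valid for all nets, whether or not they terminate. A net is interpreted as a compact one-dimensional lamination whose transversals are Cantor spaces. Two nets are $\beta\eta$-equivalent iff their laminations are isomorphic up to a trivial summand, and every lamination is the interpretation of a net. Two nets are $\beta\eta\eps$-equivalent iff their laminations are isomorphic near the convex hull of the interface. A discrete version of the construction, with values in modules over a product of two free monoids, is fully abstract for $\beta$-equivalence. These results answer questions of Mazza. We also show that the causal refinement of edifices that he proposed characterizes neither $\beta\eps$- nor $\beta\eta\eps$-equivalence.
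\end{abstract}

\section*{Introduction}

\subsection*{Models of conversion}
A denotational semantics identifies convertible programs, and usually many others. Whether a model defined independently of the syntax can identify \emph{only} convertible programs is a classical question about the untyped $\lambda$-calculus \cite{HR92,BMS09}. The difficulty comes from divergence. Two programs may produce the same output, or no output, by infinite computations that never meet, and the model must tell them apart.

The same question arises for Lafont's symmetric interaction combinators \cite{Laf97}, a Turing-complete system of interaction nets. Mazza \cite{Maz09} interpreted nets as \emph{edifices}, the analogue of B\"ohm trees, and obtained full abstraction for two observational equivalences. Strictly below these lie the theories of conversion: $\beta$ and $\beta\eta$, and their extensions $\beta\eps$ and $\beta\eta\eps$, which also equate unsolvable nets. He asked whether these are theories of models \cite[\S5.4]{Maz09}. He expected the cases of $\beta$ and $\beta\eta$ to be hard, and suggested reaching $\beta\eps$ or $\beta\eta\eps$ by recording the order in which a net produces its output.

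We solve the problem for $\beta$, $\beta\eta$ and $\beta\eta\eps$. As far as we know, none of them had a fully abstract model other than the quotient of the syntax.

\subsection*{From edifices to laminations}
In the geometry of interaction \cite{Gir89,DR95,Laf97}, a net is traversed by a token carrying two stacks. The edifice lists the endpoints of the trajectories that begin and end on the interface. We keep all trajectories, together with the way in which they accumulate on each other, and forget the speed at which they are run. The result is a compact space, locally the product of a Cantor set and an interval. Such spaces are called \emph{laminations}, and they compose by gluing, like cobordisms.

The central result is Theorem~\ref{th:eta}:
\begin{quote}\emph{Nets modulo $\beta\eta$-equivalence are exactly laminations modulo stable isomorphism.}\end{quote}
``Stable'' means that one fixed trivial lamination may be added to both sides, which is unnecessary for nets without erasers. The rules of the combinators are thus a finite presentation of a geometric category. The proof adapts the method of cross-sections of Parry and Sullivan \cite{PS75}.

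\subsection*{Unsolvability and convexity}
A subnet is unsolvable when no trajectory enters it and comes out again. Its complement is then convex along trajectories. The intersection of the convex sets that contain the interface is a canonical compact subset of the lamination, its \emph{hull}. Theorem~\ref{th:eps} says that two nets are $\beta\eta\eps$-equivalent iff their laminations agree in a neighborhood of the hull. The hull includes the limits of the observable trajectories, and these carry information that edifices lose.

\subsection*{Finite stacks}
Infinite stacks cannot detect $\eta$-expansion, but finite ones can, because a token stops when it has nothing to pop. The trajectories of finite tokens form a set on which pairs of words act, by extending the bottoms of the stacks. Theorem~\ref{th:beta} says that this \emph{module}, up to a negligible part, is a complete invariant for $\beta$-equivalence. The module does not record the order in which a trajectory visits the wires. The main step is to prove that this order is irrelevant modulo $\beta$.

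\section{The Symmetric Interaction Combinators}

\subsection{Nets and conversion}
A \emph{net} is a finite graph of cells and wires. Cells of type $\delta$ and $\zeta$ have a principal port and two ordered auxiliary ports. Cells of type $\eps$ have only a principal port. Each port of a cell is the end of one wire. The remaining ends of wires are the \emph{free ports}, which are numbered and form the \emph{interface}. Closed wires, called \emph{loops}, are allowed. A \emph{cut} will be a wire between two principal ports.

We write $\alpha(x;y,z)$ for a binary cell with principal wire $x$ and auxiliary wires $y,z$, we write $\eps(x)$ for an $\eps$ cell, and $x=y$ joins two wires. With $\alpha\in\{\delta,\zeta\}$, the rules of $\beta$-reduction are
\begin{align*}
\alpha(x;y_1,y_2),\ \alpha(x;z_1,z_2)&\ \to\ y_1=z_1,\ y_2=z_2,\\
\delta(x;y_1,y_2),\ \zeta(x;z_1,z_2)&\ \to\ \zeta(y_i;w_{i1},w_{i2}),\ \delta(z_j;w_{1j},w_{2j})\quad(i,j=1,2),\\
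\alpha(x;y_1,y_2),\ \eps(x)&\ \to\ \eps(y_1),\ \eps(y_2),\\
\eps(x),\ \eps(x)&\ \to\ \text{the empty net}.
\end{align*}
Trees of cells are written as terms. The $\eta$-equations identify $\alpha(x;y_1,y_2),\alpha(z;y_1,y_2)$ with the wire $x=z$, and state
\[
\delta(\zeta(w_{11},w_{12}),\zeta(w_{21},w_{22}))\simeq\zeta(\delta(w_{11},w_{21}),\delta(w_{12},w_{22})),
\qquad \alpha(\eps,\eps)\simeq\eps.
\]

Juxtaposition of nets is written $\mu\bullet\nu$. A \emph{feedback} $\sigma$ is a fixpoint-free involution on a set of free ports, and $\sigma[\mu]$ is obtained by connecting each port $i$ in that set to $\sigma(i)$. Plugging a net into a context, $C[\mu]$, is a juxtaposition followed by a feedback. The congruences generated by the rules above are $\beq$ and $\bheq$.

An \emph{observable axiom} is a wire between two leaves of trees rooted at free ports, where a tree may have no cell. A net is \emph{blind} (equivalently, unsolvable) if no reduct has an observable axiom. Let $E_n$ be the net made of $n$ separate $\eps$ cells. The congruence $\bheeq$ extends $\bheq$ by equating with $E_n$ every blind net with $n$ free ports. A net is \emph{total} if it reduces to trees rooted at the free ports, with their leaves wired in pairs.

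\subsection{Tokens}
Let $M=\{\p,\q\}^*\times\{\p,\q\}^*$. This monoid, whose unit we write $1$, is generated by the four \emph{letters}
\[
\delta_1=(\p,1),\qquad\delta_2=(\q,1),\qquad\zeta_1=(1,\p),\qquad\zeta_2=(1,\q).
\]
It acts by prefixing on the Cantor space $\Q=\{\p,\q\}^{\mathbb N}\times\{\p,\q\}^{\mathbb N}$.

A \emph{token} is an element of $M$ or of $\Q$ moving along a wire. A token $u$ entering the $i$-th auxiliary port of a cell of type $\alpha$ leaves through the principal port as $\alpha_iu$. Conversely, $\alpha_iu$ entering the principal port leaves through the $i$-th auxiliary port as $u$. A token stops at an $\eps$ cell. A finite token also stops at the principal port of a binary cell if the relevant stack is empty.

A path that some token can follow acts as $su\mapsto tu$, for unique $s,t\in M$. If the path through an observable axiom goes from the free port $i$ to the free port $j$ and acts in this way, the \emph{address} of the axiom is $\{(s,i),(t,j)\}$. The \emph{edifice} of $\mu$ is the set of pairs $\{(su,i),(tu,j)\}$, where $u\in\Q$ and $\{(s,i),(t,j)\}$ is the address of an observable axiom of a reduct of $\mu$.

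We use three known facts.

\begin{thm}[\cite{Maz09}]\label{th:known}\leavevmode
\begin{enumerate}
\item Some reduct of $\mu$ has an observable axiom of address $\{(s,i),(t,j)\}$ iff some path of $\mu$ from $i$ to $j$ acts as $su\mapsto tu$.
\item If $\mu$ has no loop, and the number of cells crossed by a token started on any wire is uniformly bounded, then $\mu$ is total.
\item Total nets with the same interface and the same edifice are $\beta\eta$-equivalent.
\end{enumerate}
\end{thm}

Parts (1) and (2) are the description of observable axioms by execution paths and the nilpotency criterion, both in \cite[\S2.2]{Maz09}. Part (3) follows from the Separation Theorem \cite[\S1.2]{Maz09}. Indeed, for two inequivalent total nets, some context sends one to a wire and the other to $E_2$, whereas equality of edifices is a congruence containing $\beq$ \cite[\S3.3]{Maz09}.

\section{Denotational Semantics}

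\subsection{Laminations}
A \emph{brick} is a subset $s\Q$ of $\Q$, with $s\in M$. Every clopen subset of $\Q$ is a finite disjoint union of bricks. A \emph{similarity} is a map $su\mapsto tu$ between bricks.

\begin{defi}[Lamination]
A \emph{lamination} is a compact metrizable space $X$ with a maximal atlas of \emph{charts}. These are homeomorphisms from open subsets of $\Q\times[0,1]$ onto open subsets of $X$, and their transition maps have locally the form
\[
(u,r)\longmapsto(g(u),h(u,r)),\qquad g\text{ a similarity}.
\]
A \emph{port} is a map $u\mapsto c(u,0)$, where $c$ is a chart with domain $\Q\times[0,1)$. Every lamination comes with a finite list of disjoint ports. An \emph{isomorphism} is a homeomorphism preserving the atlas and the listed ports.
\end{defi}

The path components of $X$ are its \emph{leaves}. Each is a one-dimensional manifold in the topology given by the charts. An endpoint of a leaf is \emph{dead} if it is not on a listed port. The \emph{edifice} of $X$ is the set of pairs of points of ports that are the two endpoints of a leaf.

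A \emph{box} is the image under a chart of a set $\Q\times[a,b]$, and its \emph{fibers} are the images of the sets $\{u\}\times[a,b]$. Since every brick is similar to $\Q$, each point has arbitrarily small boxes as neighborhoods. A \emph{slice} is a map $u\mapsto c(u,\frac12)$, where $c$ is a chart with domain $\Q\times(0,1)$. The chart gives it two sides. A slice is closed, and meets each compact arc in finitely many points.

Laminations are juxtaposed by disjoint union. For a feedback $\sigma$, the lamination $\sigma[X]$ is obtained by identifying the point $u$ of port $i$ with the point $u$ of port $\sigma(i)$. Conversely, \emph{cutting} along a slice replaces it by two new ports.

\begin{defi}[Stable isomorphism]
Let $D$ be $\Q\times[0,1]$ with no ports. Two laminations $X,Y$ are \emph{stably isomorphic}, written $X\approx Y$, if $X\sqcup D\cong Y\sqcup D$.
\end{defi}

Splitting $\Q$ into two bricks shows that $D\sqcup D\cong D$. Hence $\approx$ is a congruence for union and feedback. Between laminations without dead endpoints, it is just isomorphism.

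We call a lamination \emph{elementary} if all its leaves are compact arcs.

\begin{lem}\label{lem:elem}\leavevmode
\begin{enumerate}
\item An elementary lamination is a finite disjoint union of boxes, each end of which is either dead or identified with a brick of a port by a map $u\mapsto su$.
\item Elementary laminations with the same number of ports and the same edifice are stably isomorphic. They are isomorphic if both or neither have a leaf with two dead endpoints.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Divide a leaf $\ell$ into finitely many arcs, each inside a chart. The finitely many similarities relating these charts along $\ell$ can all be applied to a sufficiently small brick. So there are small transversals through the division points, each carried to the next along the leaves. Two successive transversals are, in a chart, graphs of continuous functions over the same brick, and the set between them is a product.

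Concatenating these products gives a local isomorphism from the product of a brick and $[0,1]$ to $X$. It is injective on the fiber mapped onto $\ell$. By compactness it becomes injective when the brick is shrunk. Its image is a clopen box made of whole leaves.

Finitely many such boxes cover $X$. A clopen union of leaves inside a box is a finite disjoint union of smaller boxes, so the cover can be made disjoint. A further subdivision gives the condition on the ends.

(2) Split each lamination into three clopen parts, according to the number of dead endpoints of a leaf. The part with none is a union of boxes whose attachment to the ports is prescribed by the edifice. The part with one is $K\times[0,1]$, where $K$ is the set of points of ports that do not occur in the edifice. The part with two is empty or a finite union of copies of $D$, and such a union is isomorphic to $D$.
\end{proof}

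\subsection{Nets as laminations}

\begin{defi}[Lamination of a net]
To build $X(\mu)$, take a copy of $\Q\times S^1$ for each loop of $\mu$, and a copy of $\Q\times[0,1]$ for each other wire. At a binary cell of type $\alpha$, identify the point $u$ at the $i$-th auxiliary port with the point $\alpha_iu$ at the principal port. The ports of $X(\mu)$ are the ends at the free ports of $\mu$.
\end{defi}

This is a lamination because $\alpha_1\Q$ and $\alpha_2\Q$ partition $\Q$. Its leaves are the trajectories of infinite tokens, and its dead endpoints are at the $\eps$ cells. By Theorem~\ref{th:known}(1), $\mu$ and $X(\mu)$ have the same edifice. In particular, $\mu$ is blind iff no leaf has both endpoints on ports. By construction,
\[
X(\mu\bullet\nu)\cong X(\mu)\sqcup X(\nu),\qquad X(\sigma[\mu])\cong\sigma[X(\mu)].
\]

\begin{prop}\label{prop:soundeta}
If $\mu\bheq\nu$, then $X(\mu)\approx X(\nu)$.
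\end{prop}
\begin{proof}
It suffices to consider the two sides of a rule. Both have elementary laminations, so by Lemma~\ref{lem:elem} we need only compare edifices. In a binary annihilation, $u$ goes unchanged from $y_i$ to $z_i$. On both sides of a commutation, $\zeta_ju$ at $y_i$ goes to $\delta_iu$ at $z_j$. In the first $\eta$-equation tokens are unchanged. In the second, $u$ at $w_{ij}$ reaches the root as $\delta_i\zeta_ju=\zeta_j\delta_iu$. In the rules involving $\eps$, both edifices are empty.
\end{proof}

\begin{lem}\label{lem:elemnets}
Every elementary lamination is isomorphic to $X(\nu)$ for a net $\nu$, which is unique up to $\bheq$.
\end{lem}
\begin{proof}
Take the boxes of Lemma~\ref{lem:elem}(1), and let $m$ bound the lengths of the words that describe their ends. Let $\Gamma_{k,l}$ be the complete tree with $k$ levels of $\delta$ cells followed by $l$ levels of $\zeta$ cells. Its leaves are indexed by the pairs of words of lengths $k$ and $l$.

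Root a copy of $\Gamma_{m,m}$ at each free port, and add one wire for each box. Attach an $\eps$ cell to each dead end. To an end identified with the brick $s\Q$ of port $i$, where $s=(a,b)$, attach the root of $\Gamma_{m-|a|,m-|b|}$, and connect its leaf $t$ to the leaf $st$ of the tree at $i$. This net has the required lamination, by Lemma~\ref{lem:elem}(2).

Now let $\nu$ be any net with an elementary lamination. It has no loop. On each wire and in each direction, the infinite tokens that cross at least $k$ cells form a clopen set. These sets decrease with $k$ and have empty intersection, so one of them is empty. Thus $\nu$ is total, and uniqueness follows from Theorem~\ref{th:known}(3).
\end{proof}

\subsection{The hull}

\begin{defi}[Convex set, hull, germ]
A closed subset $A$ of a lamination $X$ is \emph{convex} if every locally injective path $[0,1]\to X$ with endpoints in $A$ maps $(0,1)$ into the interior of $A$. The \emph{hull} $H(X)$ is the intersection of the convex sets that contain the ports.

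Two laminations $X,Y$ \emph{have the same germ} if there is an isomorphism from an open neighborhood of $H(X)$ to an open neighborhood of $H(Y)$ that maps $H(X)$ onto $H(Y)$.
\end{defi}

The whole space is convex, and convex sets are closed under finite intersections. The hull contains the closure of the union of the leaves that join ports.

A \emph{region} is a closed set $N$ containing the ports, whose frontier is a finite disjoint union of slices, each having $N$ on exactly one side. We write $N^\dagger$ for $N$ regarded as a lamination in which the frontier is dead. A locally injective path that passes through the frontier must cross it. So a region is convex as soon as every locally injective path with endpoints in it stays in it.

\begin{lem}\label{lem:restrict}
If $N$ is a convex region of $X$, then $H(X)=H(N^\dagger)\subseteq\Int N$. Hence $X$ and $N^\dagger$ have the same germ.
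\end{lem}
\begin{proof}
Push each slice of the frontier slightly inward along its chart, obtaining a region $N'\subseteq\Int N$. A locally injective path with endpoints in $N'$ stays in $N$. It cannot enter $N\setminus N'$, since it could then return only by turning back or by leaving $N$. So $N'$ is convex in both $X$ and $N^\dagger$.

It follows that a closed subset of $N'$ is convex in $X$ iff it is convex in $N^\dagger$. Each of the two hulls is the intersection of those convex subsets of $N'$ that contain the ports.
\end{proof}

\begin{prop}\label{prop:soundeps}
If $\mu\bheeq\nu$, then $X(\mu)$ and $X(\nu)$ have the same germ.
\end{prop}
\begin{proof}
Since $X$ is a convex region of $X\sqcup D$, stable isomorphism preserves the germ. This covers $\bheq$.

Let $\xi$ be blind, with $n$ free ports. Then $N=X(C)$ is a region of $X(C[\xi])$. It is convex, because a path leaving $N$ and returning would contain a leaf of $X(\xi)$ joining ports. Moreover $N^\dagger\cong X(C[E_n])$. Apply Lemma~\ref{lem:restrict}.
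\end{proof}

\subsection{Modules}
We now turn to finite tokens. Modules here are sets with a monoid action, and have no addition.

\begin{defi}[Module]
A \emph{module} with $n$ ports is a set $T$ with a right action of $M$, an involution $x\mapsto\bar x$ commuting with the action, elements $e_1,\dots,e_n$, and three subsets $T_\delta,T_\zeta,T_\eps$. A \emph{submodule} is a subset that contains the $e_i$ and is closed under the action and the involution.

Modules are juxtaposed by disjoint union. For a feedback $\sigma$, the module $\sigma[T]$ is the quotient of $T$ by the least congruence such that $e_i=\bar e_{\sigma(i)}$. Its three subsets are the images of those of $T$, and its ports are those on which $\sigma$ is undefined.
\end{defi}

\begin{defi}[Negligible set]
An element $x$ is \emph{dead} if both $x$ and $\bar x$ lie in $T_\delta\cup T_\zeta\cup T_\eps$. Join $x$ to $x\alpha_i$ by an edge whenever $x$ is dead and neither $x$ nor $\bar x$ lies in $T_\alpha$. A \emph{band} is a connected component of this graph consisting of dead elements.

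A set $Z\subseteq T$ is \emph{negligible} if it is a finite union of bands and $T\setminus Z$ is a submodule. We write $T\sim T'$ if $T\setminus Z\cong T'\setminus Z'$ for some negligible $Z$ and $Z'$.
\end{defi}

Negligible sets are closed under union, and the bands of $T\setminus Z$ are the bands of $T$ outside $Z$. So $\sim$ is an equivalence relation. A feedback only identifies elements generated by the ports, and these lie outside every negligible set. Therefore $Z$ is still negligible in $\sigma[T]$, with complement $\sigma[T\setminus Z]$, and $\sim$ is a congruence.

\begin{defi}[Module of a net]
A \emph{state} of $\mu$ is a pair $(w,s)$, with $w$ a directed wire and $s\in M$. A \emph{track} is a class of the equivalence on states generated by the moves of the token. The module $T(\mu)$ is the set of tracks, with $[w,s]\,t=[w,st]$ and with the involution that reverses wires. The element $e_i$ is the track of the token $1$ entering at the free port $i$. The set $T_\alpha$ consists of the tracks that stop at a cell of type $\alpha$.
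\end{defi}

The action is well defined because a move remains possible when the token is multiplied on the right. Moves are deterministic in both directions, so a track is a finite, infinite or cyclic sequence of states. No track is its own reverse: reversal would fix a state or exchange two consecutive ones, and consecutive tokens have different lengths. Tracks of $\sigma[\mu]$ are concatenations of tracks of $\mu$, so
\[
T(\mu\bullet\nu)\cong T(\mu)\sqcup T(\nu),\qquad T(\sigma[\mu])\cong\sigma[T(\mu)].
\]

Extending a stack on which neither end of a dead track is waiting does not lengthen the track. So all tracks in a band follow the same sequence of wires. For a cut $w$, let $Z_w$ be the set of tracks consisting of a single state on $w$. It is the union of two bands, one for each direction.

\begin{prop}\label{prop:soundbeta}
If $\mu'$ is obtained from $\mu$ by reducing the cut $w$, then $Z_w$ is negligible and $T(\mu')\cong T(\mu)\setminus Z_w$. Hence $\mu\beq\nu$ implies $T(\mu)\sim T(\nu)$.
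\end{prop}
\begin{proof}
By compositionality, we may assume that $\mu$ and $\mu'$ are the two sides of a rule. The tracks of $\mu$ outside $Z_w$ are exactly those that meet a free port, and all tracks of $\mu'$ meet one. Both modules are therefore determined by the fate of the tokens entering at the free ports.

In a binary annihilation these tokens pass unchanged, and in an erasure they stop at an $\eps$ cell. On both sides of a commutation, a token entering at $y_i$ stops at a $\zeta$ cell if its second stack is empty. Otherwise it has the form $\zeta_js$, and leaves at $z_j$ as $\delta_is$. Tokens entering at $z_j$ behave symmetrically.
\end{proof}

\section{Full Abstraction}

\subsection{Sections and $\beta\eta$-equivalence}
We recover a net from a lamination by cutting the lamination until it is elementary. The point is that the choice of the cutting does not matter.

\begin{defi}[Section]
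A \emph{section} of $X$ is a finite set $\Sigma$ of disjoint slices such that the lamination $X|\Sigma$, obtained by cutting along them, is elementary. The leaves of $X|\Sigma$ are the \emph{segments} of $\Sigma$.
\end{defi}

\begin{lem}\label{lem:section}
Given finitely many slices of $X$, there is a section disjoint from all of them, whose segments have arbitrarily small diameter.
\end{lem}
\begin{proof}
Cover $X$ by finitely many boxes of diameter at most $d$. In each box in turn, we choose a slice meeting every fiber. The given slices and those already chosen form a closed set, which meets each fiber in finitely many points. For each fiber we may thus choose an interior height that avoids this set, and the same height works for nearby fibers. By compactness of $\Q$, a locally constant height function avoids the set. Its graph is the new slice.

Cut along the chosen slices, and let $\ell$ be a leaf of the result. Each point of $\ell$ lies on a fiber, and that fiber meets a chosen slice. So the point is joined to an endpoint of $\ell$ by a subarc of the fiber. There are at most two endpoints, and finitely many fibers through each. Thus $\ell$ has an endpoint and is a finite union of compact arcs, so it is a compact arc. It is connected and lies within distance $d$ of its endpoints, so its diameter in $X$ is at most $4d$.
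\end{proof}

Let $\Sigma$ be a section of $X$, and let $\sigma$ be the feedback that undoes the cutting. Choose $\nu$ with $X(\nu)\cong X|\Sigma$, and define $\mathrm{net}(\Sigma)$ to be the $\beta\eta$-class of $\sigma[\nu]$. By Lemma~\ref{lem:elemnets}, such a $\nu$ exists and its choice is irrelevant.

\begin{lem}\label{lem:independent}
The class $\mathrm{net}(\Sigma)$ is the same for all sections $\Sigma$ of $X$.
\end{lem}
\begin{proof}
Let $\Sigma'$ be obtained from a section $\Sigma$ by adding disjoint slices. Each segment is cut in finitely many points, so $\Sigma'$ is a section. Let $X(\nu')\cong X|\Sigma'$, and let $\tau$ undo the cutting along the added slices. Then $X(\tau[\nu'])\cong X|\Sigma$. So $\sigma[\tau[\nu']]$ represents both $\mathrm{net}(\Sigma)$ and $\mathrm{net}(\Sigma')$.

Given arbitrary sections $\Sigma_1$ and $\Sigma_2$, take a section $\Sigma$ disjoint from both. Then
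\[
\mathrm{net}(\Sigma_1)=\mathrm{net}(\Sigma_1\cup\Sigma)=\mathrm{net}(\Sigma)=\mathrm{net}(\Sigma_2\cup\Sigma)=\mathrm{net}(\Sigma_2).\qedhere
\]
\end{proof}

\begin{thm}[Definability and full abstraction for $\bheq$]\label{th:eta}
Every lamination is isomorphic to the lamination of a net. For all nets $\mu,\nu$,
\[
\mu\bheq\nu\quad\text{iff}\quad X(\mu)\approx X(\nu).
\]
\end{thm}
\begin{proof}
A lamination $X$ has a section $\Sigma$, and with the notation above $X(\sigma[\nu])\cong\sigma[X|\Sigma]\cong X$. This proves the first statement.

The forward implication is Proposition~\ref{prop:soundeta}. For the converse, add to each net a pair of connected $\eps$ cells. This preserves the $\beta$-class and adds $D$ to the lamination, so we may assume $X(\mu)\cong X(\nu)$.

Take one slice across each wire of $\mu$, loops included. Cutting $\mu$ at these places leaves isolated cells and wires, so the slices form a section $\Sigma_\mu$. By definition, $\mathrm{net}(\Sigma_\mu)$ is the class of $\mu$. The section $\Sigma_\nu$, transported by the isomorphism, is another section of $X(\mu)$, and it yields the class of $\nu$. The two classes coincide by Lemma~\ref{lem:independent}.
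\end{proof}

\subsection{Convex regions and $\beta\eta\eps$-equivalence}
Convex sets need not be bounded by slices. We first show that convex regions suffice to approximate the hull.

\begin{lem}\label{lem:regions}
Every open neighborhood $U$ of $H(X)$ contains a convex region.
\end{lem}
\begin{proof}
By compactness, and since convex sets are closed under finite intersections, some convex set $A\subseteq U$ contains the ports. Choose a section so fine that every segment meeting $A$ lies in $U$. By Lemma~\ref{lem:elem}(1), the space of segments is a finite union of copies of $\Q$.

In this space, the segments contained in $A$ form a closed set, and those meeting $\Int A$ form an open set. By convexity, the first set is included in the second. Choose a clopen set between them, and add to it the segments with an endpoint on a port of $X$. We obtain a clopen set $P$ such that every segment contained in $A$ is in $P$, and every segment in $P$ meets $A$.

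Let $N\subseteq U$ be the union of the segments in $P$. Its frontier consists of the points of the section with a segment of $P$ on exactly one side. For each slice and each side, these points form a clopen set, hence a finite disjoint union of bricks. Each brick is itself a slice, so $N$ is a region.

It remains to check convexity on each leaf. A circular leaf is contained in $A$ or disjoint from $A$, hence contained in $N$ or disjoint from $N$. Any other leaf meets $A$ in an interval, possibly empty. Its segments in $P$ are those inside the interval, and possibly those that meet it and extend beyond one of its ends. These segments are consecutive, so the leaf meets $N$ in an interval.
\end{proof}

\begin{lem}\label{lem:erase}
If $N$ is a convex region of $X(\mu)$, there is a net $\mu'\bheeq\mu$ with $X(\mu')\cong N^\dagger$.
\end{lem}
\begin{proof}
Cut along the $n$ slices of the frontier. This gives two laminations: $N$ with $n$ additional ports, and the outside, with exactly $n$ ports. By Theorem~\ref{th:eta}, they are the laminations of nets $C$ and $\xi$, and $\mu\bheq C[\xi]$. By convexity, no leaf of the outside joins ports, so $\xi$ is blind. Take $\mu'=C[E_n]$.
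\end{proof}

\begin{thm}[Full abstraction for $\bheeq$]\label{th:eps}
For all nets $\mu,\nu$, we have $\mu\bheeq\nu$ iff $X(\mu)$ and $X(\nu)$ have the same germ.
\end{thm}
\begin{proof}
The forward implication is Proposition~\ref{prop:soundeps}. Conversely, let $\varphi:U\to V$ be an isomorphism between neighborhoods of the hulls, mapping one hull onto the other. By Lemmas~\ref{lem:regions} and~\ref{lem:restrict}, there is a convex region $B\subseteq V$ whose interior contains the hull of $X(\nu)$. By Lemma~\ref{lem:regions} again, there is a convex region $N\subseteq\varphi^{-1}(\Int B)$ of $X(\mu)$.

The set $\varphi(N)$ is a region of $X(\nu)$, and it is convex. Indeed, a locally injective path with endpoints in $\varphi(N)$ lies in $B$. It can therefore be pulled back along $\varphi$, and the pullback lies in $N$.

Lemma~\ref{lem:erase} gives $\mu'\bheeq\mu$ and $\nu'\bheeq\nu$ with
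\[
X(\mu')\cong N^\dagger\cong\varphi(N)^\dagger\cong X(\nu').
\]
By Theorem~\ref{th:eta}, $\mu'\bheq\nu'$.
\end{proof}

Since all laminations are definable, it follows that having the same germ is a congruence on laminations. Germs thus compose, and form a model in their own right.

\subsection{Rewiring and $\beta$-equivalence}
We proceed in two steps. First, removing a negligible set can be realized by reduction. Second, nets with isomorphic modules are $\beta$-equivalent, although they need not be equal.

\begin{lem}\label{lem:negligible}
If $Z$ is negligible in $T(\mu)$, then $T(\mu)\setminus Z\cong T(\mu')$ for some reduct $\mu'$ of $\mu$.
\end{lem}
\begin{proof}
By induction on the number of bands in $Z$. Let $x\in Z$. Being dead, this track starts out of a principal port and ends by entering one. Its first state $(w,s)$ directed into a principal port lies on a cut, because a token that enters an auxiliary port leaves through a principal one.

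We have $x=[w,1]\,s$. Since $T(\mu)\setminus Z$ is a submodule, $[w,1]$ and its reverse lie in $Z$, and hence $Z_w\subseteq Z$. Reduce $w$. By Proposition~\ref{prop:soundbeta}, $Z\setminus Z_w$ is negligible in the module of the reduct, and it has fewer bands.
\end{proof}

\begin{lem}[Rewiring]\label{lem:rewiring}
Let $\sigma$ and $\tau$ be feedbacks on the same set $P$ of free ports of a net $\rho$. If the quotient maps $T(\rho)\to T(\sigma[\rho])$ and $T(\rho)\to T(\tau[\rho])$ identify the same pairs of elements, then $\sigma[\rho]\beq\tau[\rho]$.
\end{lem}
\begin{proof}
By induction on the size of $P$, the empty case being trivial. If $\sigma(i)=\tau(i)$ for some $i$, make this connection part of $\rho$ and apply the induction hypothesis. So assume that $\sigma(i)\ne\tau(i)$ for all $i\in P$. We shall find a reduct of $\rho$ in which two ports of $P$ are joined by a wire.

Define a partial injection $G$ on $P\times M$ by setting $G(i,s)=(\sigma(j),t)$ when the token $s$, entering $\rho$ at $i$, leaves at $j\in P$ as $t$. The elements $e_is$ and $e_kt$ are identified in $T(\sigma[\rho])$ iff $(i,s)$ and $(k,t)$ are on the same orbit of $G$. Call a \emph{return} of length $m\geq1$ a sequence
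\[
(i,1),\ G(i,1),\ \dots,\ G^m(i,1)=(k,1).
\]

Every $(i,1)$ is the first or the last term of a return. To see this, put $k=\tau(\sigma(i))$, which differs from $i$. The feedback $\sigma$ identifies $e_i$ with $\bar e_{\sigma(i)}$, and $\tau$ identifies $\bar e_{\sigma(i)}$ with $e_k$. By hypothesis, $\sigma$ identifies $e_i$ with $e_k$. So $(i,1)$ and $(k,1)$ are distinct points of one orbit.

Take a shortest return, and suppose that it has an intermediate term $(j,s)$. By minimality $s\ne1$. Take a return that begins or ends at $(j,1)$, and multiply all its tokens on the right by $s$. The result is a piece of orbit that begins or ends at $(j,s)$ and has no token equal to $1$. Since $G$ is a partial injection, this piece lies strictly between the two ends of the shortest return. So the second return is shorter, a contradiction.

The shortest return therefore has length $1$. That is, the token $1$ entering $\rho$ at some $i\in P$ leaves as $1$ at some $j\in P$. Here $j\ne i$, since no track is its own reverse. By Theorem~\ref{th:known}(1), $\rho$ reduces to a net $\rho'$ in which $i$ and $j$ are the ends of a wire. By Proposition~\ref{prop:soundbeta}, $T(\rho')$ is a submodule of $T(\rho)$, so the hypothesis holds for $\rho'$.

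Now $\sigma(i)=j$ iff $\sigma$ identifies $e_i$ with no other element, and likewise for $\tau$. As $\sigma(i)\neq\tau(i)$, neither equals $j$. Delete the wire from $\rho'$. Replace $\sigma$ by the feedback on $P\setminus\{i,j\}$ that pairs $\sigma(i)$ with $\sigma(j)$ and otherwise agrees with $\sigma$, and do the same for $\tau$. This changes neither $\sigma[\rho']$ nor $\tau[\rho']$, and it preserves the hypothesis. The induction hypothesis concludes the proof.
\end{proof}

\begin{thm}[Full abstraction for $\beq$]\label{th:beta}
For all nets $\mu,\nu$, we have $\mu\beq\nu$ iff $T(\mu)\sim T(\nu)$.
\end{thm}
\begin{proof}
The forward implication is Proposition~\ref{prop:soundbeta}. For the converse, Lemma~\ref{lem:negligible} allows us to assume that there is an isomorphism $\varphi:T(\mu)\to T(\nu)$.

We first recover the cells. For a cell $c$, let $t_c$ be the track of the token $1$ directed into its principal port. Let $M_\alpha$ be the submonoid generated by the letters of type other than $\alpha$, so that $M_\eps=M$. A track has at most one last state. Hence each element of $T_\alpha$ is uniquely of the form $t_cs$, with $c$ of type $\alpha$ and $s\in M_\alpha$. The elements $t_c$ are therefore those elements of $T_\alpha$ that are not of the form $xs$ with $x\in T_\alpha$ and $1\ne s\in M_\alpha$. So $\varphi$ induces a type-preserving bijection between the cells of $\mu$ and those of $\nu$.

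Let $\rho$ be the juxtaposition of these cells and of one wire for each free port. There are feedbacks $\sigma,\tau$ on the same ports of $\rho$ such that $\mu$ is $\sigma[\rho]$ with $l$ loops added, and $\nu$ is $\tau[\rho]$ with $l'$ loops added. Under the action and the involution, $T(\rho)$ is generated by the $t_c$ and by the $e_i$ of the interface of $\mu$. So $\varphi$ commutes with the canonical maps $T(\rho)\to T(\mu)$ and $T(\rho)\to T(\nu)$.

These two maps thus identify the same pairs, and Lemma~\ref{lem:rewiring} gives $\sigma[\rho]\beq\tau[\rho]$. The complements of their images are isomorphic as well. They are free $M$-sets on $2l$ and $2l'$ generators, so $l=l'$.
\end{proof}

\section{Concluding Remarks}

\subsection{The order of observable axioms is not enough}
Mazza's proposal for $\beta\eps$ or $\beta\eta\eps$ was to order the addresses of the observable axioms generated by a net, setting $x\le y$ when every reduct that exhibits $y$ also exhibits $x$ \cite[\S5.4]{Maz09}. The hull shows what this poset misses.

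\begin{prop}
There are infinitely many pairwise $\beta\eta\eps$-inequivalent nets with the same poset of observable axioms.
\end{prop}
\begin{proof}
For $k\ge1$, let $\theta_k=\zeta(\eps,\zeta(\eps,\dots\zeta(x,y)\dots))$, with $k$ cells of type $\zeta$. Let $A_k$ be obtained by joining the roots of $\theta_k$ and $\delta(x',y)$. The wire $y$ closes a cycle, and $x,x'$ are free. Let $\mu_k$ consist of two copies of $A_k$ joined at $x'$.

A token $(\q^n\p a,b)$ entering $A_k$ at $x$ leaves at $x'$ as $(a,\q^{kn+k-1}\p b)$, and the second copy restores it. So, whatever $k$ is, the addresses generated by $\mu_k$ are
\[
x_n=\{((\q^n\p,1),1),\ ((\q^n\p,1),2)\},\qquad n\ge0.
\]

Commute each $\delta$ cell through its tree $\theta_k$, and annihilate the two copies of $\theta_k$ that then meet at $x'$. This puts a $\delta$ cell at each free port, with a wire between the first auxiliary ports and $\mu_k$ between the second ones. Repeating this unfolding $n+1$ times exhibits $x_n$ but not $x_{n+1}$.

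The steps between binary cells in these unfoldings suffice to exhibit $x_n$, and each of them reduces a cut on the path of $x_{n+1}$. A path is not observable while a cut on it remains, and steps on distinct cuts commute. So every reduction exhibiting $x_{n+1}$ performs these steps. The poset is therefore $x_0<x_1<\cdots$ for every $k$.

The lamination $X(\mu_k)$ has exactly two circular leaves, one on the cycle of each $A_k$. Indeed, a token that stays on such a cycle in both directions must be $(\q^\infty,\q^\infty)$. These leaves are limits of leaves joining the ports, so they lie in the hull. Following nearby leaves once around gives the similarity $(\q a,b)\mapsto(a,\q^kb)$ or its inverse. It changes the lengths of the two prefixes by $\pm(-1,k)$.

This change of length depends only on the germ of a similarity at a point, and it is additive under composition. It is thus invariant under conjugation, and so under isomorphism of neighborhoods of the hulls. By Theorem~\ref{th:eps}, the $\mu_k$ are pairwise inequivalent.
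\end{proof}

The nets $\mu_k$ are a fortiori $\beta\eps$-inequivalent, so the poset characterizes neither theory.

\subsection{Categorical models}
Mazza also asked for a category in which the combinators can be interpreted by a reflexive object, and for a general notion of categorical model. Let $\mathbf{Lam}$ have the natural numbers as objects. Its morphisms from $m$ to $n$ are the stable isomorphism classes of laminations with $m+n$ ports, composed by gluing. It is compact closed under disjoint union. Its generating object $U$ is self-dual, and splitting $\Q$ into two bricks gives $U\otimes U\cong U$, so $U$ is reflexive.

\begin{cor}
The symmetric monoidal category of nets modulo $\bheq$ is isomorphic to $\mathbf{Lam}$. Its invertible endomorphisms of $U$ form Brin's group $2V$, the group of homeomorphisms of $\Q$ that are locally similarities \cite{Bri04}.
\end{cor}
\begin{proof}
The first statement is Theorem~\ref{th:eta}. If $X$ is invertible, its two composites with its inverse are stably isomorphic to a wire. They are elementary, so $X$ is elementary too. Considering both composites shows that every leaf starting on one port of $X$ ends on the other. By Lemma~\ref{lem:elem}, the class of $X$ is determined by the resulting element of $2V$. Conversely, any element of $2V$ can be used to parametrize one end of $\Q\times[0,1]$.
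\end{proof}

Thus a model of the extensional combinators in a symmetric monoidal category amounts to a symmetric monoidal functor from $\mathbf{Lam}$.

\subsection{Comparison with previous work}
The earlier semantics of the symmetric combinators are Lafont's geometry of interaction \cite{Laf97}, Mazza's semantics of experiments \cite{Maz07}, and edifices \cite{Maz09}. Fern\'andez and Mackie \cite{FM03} studied an operational equivalence. Completeness for $\bheq$ was known for total nets, and this is the base case that we use in Lemma~\ref{lem:elemnets}. Sections extend it to all nets. The idea of retaining the cycles of the geometry of interaction appears in Seiller's interaction graphs \cite{Sei12}. Our use of circular leaves to separate solutions of one recursive equation is close in spirit to clocked B\"ohm trees \cite{EHKP14}.

Describing a one-dimensional flow by a cross-section, and comparing two sections through a common enlargement, is the method of Parry and Sullivan \cite{PS75}. Lemma~\ref{lem:elem}(1) is a simple case of Reeb stability \cite{CC00}. Moore \cite{Moo91} represented Turing machines by piecewise affine maps and their flows. Belk and Matucci \cite{BM14} classified the conjugacy classes of Thompson's groups by closed strand diagrams. These resemble directed nets with one binary symbol, for which reduction terminates. For nets without cells, the analogue of our corollary is the description of free compact closed categories by arcs and circles \cite{KL80}. Taking modules up to a negligible part follows the pattern of Serre's treatment of graded modules \cite{Ser55}.

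\subsection{Open questions}
Of the four theories of conversion, $\beta\eps$ remains open. One would need a notion of hull for modules, which do not record the order along a track that convexity requires.

Our denotations are equivalence classes of geometric or algebraic structures, rather than points of a domain. The theorems therefore do not address the question of Scott-continuous models of the $\lambda$-calculus studied in \cite{HR92,BMS09}. It would be interesting to know whether the laminations of sharing graphs, suitably quotiented, determine $\lambda$-terms up to conversion. A related problem is to find a similarly direct semantics for arbitrary systems of interaction nets, for which a general denotational theory has been lacking \cite{dF10}.

\end{document}
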